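\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\sig{sig}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\Imag{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian nodal statistics on graphs with overlapping cycles]
{Localization and Gaussian nodal statistics on graphs with overlapping cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

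\begin{abstract}
  Alon, Band and Berkolaiko conjectured that the nodal surplus of a
  metric graph with large first Betti number $\beta$ is approximately
  Gaussian, with variance of order $\beta$. We prove the conjecture,
  for all rationally independent edge lengths, for the cyclic
  quotients of every connected $\Z$-periodic simple graph of minimal
  degree at least three. We also prove it for graphs assembled from
  arbitrary bounded connected pieces along a tree, provided their
  volume growth is slow and their diameter is $o(\beta)$. Without the
  diameter condition the variance is still linear. Without the growth
  condition it is $O(\beta^{2-\theta})$ for some $\theta>0$. The
  proof approximates the signature of the cycle intersection form by
  a sum of local terms with exponentially decaying correlations.
\end{abstract}

\maketitle

\section{Introduction and the main results}
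\label{sec:intro}

Let $G=(V,E)$ be a finite connected simple graph with all degrees at
least three, and let $\beta=|E|-|V|+1$ be its first Betti number.
Give the edges rationally independent lengths $\ell_e$, with sum
$|\ell|$, and consider the operator $-d^2/dx^2$ with continuity and
Kirchhoff conditions at the vertices.

For a set of indices $n$ of density one, the $n$-th eigenvalue is
simple and its eigenfunction $f_n$ vanishes at no vertex. The
\emph{nodal surplus}
\[
  \sigma_n:=\#\{\text{zeros of }f_n\}-(n-1)
\]
then lies between $0$ and $\beta$ \cite{Ber08}. Each value is taken
with a limiting frequency \cite[Thm.~2.1]{ABB18}. These frequencies
define a random variable $\sigma$, which is symmetric about $\beta/2$.

Following a prediction in \cite{GSW04}, Alon, Band and Berkolaiko
\cite[Conj.~3.1]{ABB24} conjectured that, as $\beta\to\infty$ and
whatever the lengths,
\begin{gather}
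  \label{eq:conj_var}
  \beta/C\le\Var\sigma\le C\beta,\\
  \label{eq:conj_clt}
  \frac{\sigma-\beta/2}{\sqrt{\Var\sigma}}\longrightarrow N(0,1)
  \quad\text{in distribution}.
\end{gather}
We prove both statements for two large classes of graphs whose cycles
overlap.

\begin{definition}
  A \emph{cell decomposition of width $w$} is a partition of $V$ into
  \emph{cells}, each of which induces a connected subgraph and meets
  at most $w$ edges. Two cells are adjacent if some edge joins them.
  We call $G$ a \emph{thick tree of width $w$} if it has such a
  decomposition whose adjacency graph $T$ is a tree.
\end{definition}

The cells may all be different, and adjacent cells may be joined by
many edges. Below, $\Phi$ is the standard normal distribution
function, and balls and diameters refer to the combinatorial distance.

\begin{theorem}[Thick trees]
  \label{thm:trees}
  For every $w$ there are $\theta,\gamma_0,C>0$ such that every thick
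  tree $G$ of width $w$, with any rationally independent lengths,
  satisfies
  \begin{equation}
    \label{eq:power}
    \Var\sigma\le C\beta^{2-\theta}.
  \end{equation}
  Suppose in addition that, for some $b_0$,
  \begin{equation}
    \label{eq:growth}
    \text{every ball of radius $r$ in $G$ has at most
      $b_0e^{\gamma_0r}$ vertices}.
  \end{equation}
  Then there is $C'=C'(w,b_0)$ such that, for $\beta\ge C'$,
  \begin{equation}
    \label{eq:linear}
    \beta/C'\le\Var\sigma\le C'\beta .
  \end{equation}
  Moreover, there are numbers $v_e\in[1/C',C']$, independent of the
  lengths, with
  \begin{gather}
    \label{eq:mixture}
    \sup_t\Big|\PP\big(\sigma-\beta/2\le t\sqrt\beta\big)
    -\sum_{e\in E}\frac{\ell_e}{|\ell|}\,\Phi\big(t/\sqrt{v_e}\big)\Big|
    \le\varepsilon(\beta),\\
    \label{eq:spread}
    |v_e-v_f|\le C'\sqrt{\diam(G)/\beta}\qquad(e,f\in E),
  \end{gather}
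  where $\varepsilon(\beta)\to0$ at a rate depending only on $w$ and
  $b_0$. In particular, \eqref{eq:conj_var} and \eqref{eq:conj_clt}
  hold along every sequence of such graphs with $\diam G=o(\beta)$.
\end{theorem}

The graphs of the second class have one macroscopic cycle, and their
diameter is of order $\beta$.

\begin{theorem}[Cyclic covers]
  \label{thm:periodic}
  Let $\widetilde G$ be a connected simple graph with all degrees at
  least three, on which $\Z$ acts freely with finite quotient. Then
  \eqref{eq:conj_var} and \eqref{eq:conj_clt} hold for the graphs
  $G_n=\widetilde G/n\Z$ as $n\to\infty$, uniformly over all
  rationally independent lengths on $G_n$. The constant $C$ depends
  only on $\widetilde G$ and the action.
\end{theorem}

\begin{remark}
  Only the underlying graph is periodic in
  Theorem~\ref{thm:periodic}. In both theorems the lengths may have
  very different orders of magnitude.
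\end{remark}

\begin{remark}
  Any fixed subexponential bound on the volume of balls implies
  \eqref{eq:growth}. With no growth assumption, \eqref{eq:power} gives
  the law of large numbers $\sigma/\beta\to1/2$.
\end{remark}

\begin{remark}
  We do not settle the conjecture for all graphs, and our constants
  depend on the width. The method does not cover expanders or the
  square tori $\Z_n\times\Z_n$. When the diameter of a thick tree is
  of order $\beta$, we do not claim that the numbers $v_e$ are
  asymptotically equal.
\end{remark}

\subsection*{Outline}

Section~\ref{sec:motivation} discusses earlier work and
Section~\ref{sec:examples} gives examples. Section~\ref{sec:phases}
expresses $\sigma$ through a matrix with independent random phases.
Sections~\ref{sec:cell} and~\ref{sec:corridor} contain the estimates
on its inverse. Theorem~\ref{thm:trees} is proved in
Section~\ref{sec:local} and Theorem~\ref{thm:periodic} in
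Section~\ref{sec:periodic}.

\section{Motivation and related results}
\label{sec:motivation}

\subsection{Nodal statistics and the cycle intersection form}

Berkolaiko, Bronski and Goresky \cite{BBG25} identified the nodal
surplus of an eigenvector with the Morse index of a weighted
intersection form on the cycle space. This form splits over the
blocks of the graph. They suggest on this basis that many small blocks
should produce Gaussian statistics.

For metric graphs with disjoint cycles, $\sigma$ is exactly binomial
\cite[Thm.~2.3]{ABB18}. The proof attaches a local surplus to each
block and uses a symmetry acting on one block at a time. A discrete
counterpart appears in \cite{AG24}. The conjecture is also known for
stowers and mandarins, which have at most two vertices of degree
greater than one \cite{ABB24}. These are the only published cases
known to us, apart from the variants noted in \cite{ABB24}; see
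\cite{BG26} for a recent account. The analogous conjecture for
randomly signed matrices fails on complete graphs \cite{AMU25}.

Our graphs may consist of a single block. The form then has no
splitting, and each of its weights depends on the whole graph through
the eigenfunction. We show that the idea of a local surplus
nevertheless survives in an approximate form.

\subsection{Localization in one dimension}

Rational independence turns the edge phases into independent random
variables \cite{BG00}, so one expects Anderson localization on long
thin graphs \cite{SS00}. Localization is well understood for random
operators on strips \cite{KLS90,MS21} and for related unitary models
\cite{KB24}.

Decay of an eigenfunction does not by itself control its signs. We
also need its \emph{direction} on a cell to forget distant phases.
This is analogous to projective contraction for products of random
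matrices \cite{BL85}. We prove both facts directly, because our cells
are not identically distributed and may carry arbitrary side branches.
The use of fractional moments comes from Aizenman and Molchanov
\cite{AM93}. The use of analyticity to identify Cauchy distributions
goes back to Lloyd \cite{Llo69}.

\section{Some examples}
\label{sec:examples}

\subsection{Cyclic covers}

Theorem~\ref{thm:periodic} applies to the periodic ladders, one of the
families tested numerically in \cite{ABB24}. It also applies to the
tori $\Z_{m_1}\times\dots\times\Z_{m_d}\times\Z_n$ with a fixed
nontrivial cross-section, and to hexagonal nanotubes of fixed
circumference closed into a ring.

\subsection{Thick trees}

Let $H$ be a fixed connected graph of minimal degree at least two, and
let $T$ be a large tree of bounded degree. The Cartesian product
$T\times H$ is a thick tree with cells $\{t\}\times H$, and it is a
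single block. If $T$ is a comb with $m$ teeth of length $m$, then
$\beta$ is of order $m^2$ and the diameter is of order $m$, so the
whole conjecture holds. If $T$ is a complete binary tree, we obtain
\eqref{eq:power}.

\section{The nodal surplus and random phases}
\label{sec:phases}

\subsection{The vertex matrix}

To an edge $f=xy$ and a complex number $z_f$ we attach the matrix
\begin{equation}
  \label{eq:Mf}
  M_f=\frac{-i}{1-z_f^2}
  \begin{pmatrix}1+z_f^2&-2z_f\\-2z_f&1+z_f^2\end{pmatrix},
\end{equation}
acting on the coordinates $x,y$, and we set $M=\sum_fM_f$. The
imaginary part of $M_f$ is negative definite for $|z_f|<1$, and
$M_f=-iI$ at $z_f=0$. For $z_f=e^{i\kappa_f}$ the matrix is real, with
diagonal entries $\cot\kappa_f$ and off-diagonal entries
$-1/\sin\kappa_f$. Its eigenvalue is then $-\tan(\kappa_f/2)$ on
$(1,1)$ and $\cot(\kappa_f/2)$ on $(1,-1)$.

Let $k^2$ be a simple eigenvalue whose eigenfunction has nonzero vertex
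values $\psi$. Put $\kappa_f=k\ell_f$, and assume $\sin\kappa_f\ne0$
for all $f$. The Kirchhoff conditions read $M\psi=0$. We write
$\sig=n_+-n_-$ for the signature.

\begin{lemma}
  \label{lem:formula}
  The nodal surplus of this eigenfunction satisfies
  \begin{equation}
    \label{eq:formula}
    2\sigma-\beta=\sig M-\sum_{f=xy}\sgn(\psi_x\psi_y\sin\kappa_f).
  \end{equation}
\end{lemma}

\begin{proof}
  The form $\int(|g'|^2-k^2|g|^2)$ splits into two parts. On functions
  vanishing at the vertices its Morse index is
  $\sum_f\lfloor\kappa_f/\pi\rfloor$. On edgewise solutions it equals
  $kM$. Hence $n-1=\sum_f\lfloor\kappa_f/\pi\rfloor+n_-(M)$. The edge
  $f=xy$ carries $\lfloor\kappa_f/\pi\rfloor$ zeros, plus one more
  exactly when $\psi_x\psi_y\sin\kappa_f<0$. Subtract, and use
  $\sig M=|V|-1-2n_-(M)$.
\end{proof}

By \cite[Thm.~1.1]{BBG25}, this says that $\sigma$ is the Morse index
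of the cycle intersection form with weights
$r_f=\sin\kappa_f/(\psi_x\psi_y)$.

\subsection{The Barra--Gaspard measure}

The phase vectors $\kappa$ that admit an eigenfunction form a
hypersurface $\Sigma$ in the torus $(\mathbb R/2\pi\Z)^E$. We use the
following facts from \cite{BG00,CdV15} and \cite[Sec.~3 and
App.~A]{ABB18}.
\begin{itemize}
\item $\Sigma$ is the zero set of the secular polynomial, whose
  gradient is nonzero almost everywhere on $\Sigma$. This polynomial
  is quadratic in each $z_e$, with both roots on the unit circle for
  almost all values of the other phases.
\item The unit normal $\nu$ to $\Sigma$ has nonnegative entries.
\item For a graph without loops, at almost every point of $\Sigma$ the
  eigenfunction is unique up to scale and vanishes at no vertex.
\item The random variable $\sigma$ is the nodal surplus at a point of
  $\Sigma$ chosen with density proportional to $\nu\cdot\ell$.
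\end{itemize}

The surface measure weighted by $\nu_e$ is the pullback of Lebesgue
measure under the map that forgets $\kappa_e$. Therefore
\begin{equation}
  \label{eq:roots}
  \PP(\sigma=j)=\sum_{e\in E}\frac{\ell_e}{|\ell|}\,\mu_e(\sigma=j),
\end{equation}
as in \cite[Sec.~3.3]{ABB24}. Under $\mu_e$ the phases $\kappa_f$,
$f\ne e$, are independent and uniform, and the phase of $e$ is one of
the two roots, chosen with equal probability. Almost surely no phase
is a multiple of $\pi$, so Lemma~\ref{lem:formula} applies.

From now on $\kappa$ denotes a vector of independent uniform phases on
\emph{all} edges. We realize $\mu_e$ on the same probability space by
replacing $\kappa_e$ with a random root, and $\psi$ denotes the
resulting null vector.

\section{Averaging over a single cell}
\label{sec:cell}

\subsection{Conventions}

To \emph{open} an edge means to set $z_f=0$. An open edge contributes
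$-i$ to the diagonal at each endpoint and no longer connects them.
Some edges may be open from the outset, and connected components are
always taken with open edges removed. Let $K=M^{-1}$ be the Green
matrix. Every principal minor of $M$ is a rational function that is
nonzero at $z=0$, so all inverses below exist almost surely.

The positive constants $c,C,s,\alpha,\gamma$ depend only on $w$ and
may change from line to line. For random variables we write
\[
  X\precsim Y\quad\text{if}\quad\EE\,|X/Y|^s\le C,
\]
with $0/0$ read as $0$. We write $X\approx Y$ if $X\precsim Y$ and
$Y\precsim X$. For vectors and matrices the notation refers to norms.
By H\"older's inequality, boundedly many such relations can be added,
multiplied and composed. A relation holds \emph{over $B$} if it holds
when only the phases of the edges in $B$ are averaged, uniformly in
the other phases.

We use Kolmogorov's inequality in the following form. If $F$ is
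holomorphic on a polydisc and $\Imag F$ has constant sign, then its
boundary values satisfy
\begin{equation}
  \label{eq:kolmogorov}
  \EE\,|F|^{1/2}\le\sqrt2\,|F(0)|^{1/2}.
\end{equation}
This follows from the mean value property of
$\operatorname{Re}(\pm iF)^{1/2}$ and Fatou's lemma.

\subsection{Upper and lower bounds}

Let $B$ be a set of at most $2w$ edges that are not open, and let $W$
be the set of their endpoints. Let $M^0$ and $K^0$ be obtained by
opening $B$, and put $\Delta=M-M^0$. The resolvent identity gives
\begin{equation}
  \label{eq:resolvent}
  K=K^0-K^0\Theta K^0,\qquad
  \Theta=\Delta-\Delta K\Delta=\Delta(I+K^0_{WW}\Delta)^{-1},
\end{equation}
with $\Theta$ supported on $W\times W$. If two configurations have the
same phases on $B$, then
\begin{equation}
  \label{eq:difference}
  \Theta-\widetilde\Theta
  =\Theta\,(\widetilde K^0_{WW}-K^0_{WW})\,\widetilde\Theta .
\end{equation}

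\begin{lemma}
  \label{lem:upper}
  The restriction of a Green matrix to the endpoints of open edges has
  norm at most one. Moreover, $K_{WW}\precsim1$ and $\Theta\precsim1$
  over $B$. The same holds with $M$ replaced by a principal submatrix.
\end{lemma}

\begin{proof}
  If $W'$ is the set of endpoints of open edges, then
  $-\Imag\langle\varphi,M\varphi\rangle\ge\|\varphi|_{W'}\|^2$. Taking
  $\varphi=Kq$ with $q$ supported on $W'$ proves the first claim. For a
  real unit vector $q$ supported on $W$, the function $q^\top Kq$ is
  holomorphic in $(z_f)_{f\in B}$ with nonnegative imaginary part. At
  the origin it has modulus at most one. Now use
  \eqref{eq:kolmogorov}, polarization, and $\Delta\precsim1$.
\end{proof}

\begin{lemma}
  \label{lem:lower}
  Let $F=F_1/F_2$, where $F_1,F_2$ are polynomials of degree at most
  $m$ in at most $m$ variables. Assume that $F_2(0)=1$ and that the
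  coefficients of $F_2$ are bounded by $m$. If $F$ has a Taylor
  coefficient at $0$ of order at most $m$ and modulus at least $a$,
  then $a\precsim F$ on the torus, with constants depending on $m$.
\end{lemma}

\begin{proof}
  The Taylor coefficient is a bounded linear combination of the
  coefficients of $F_1$, so one of these has modulus at least $ca$.
  Also $|F_2|\le C$ on the torus. For a polynomial $p$ of degree at most
  $m$ in one variable and $s<1/m$, factorization and H\"older's
  inequality give $\EE|p|^{-s}\le C\|p\|^{-s}$, where $\|p\|$ is the
  largest modulus of a coefficient. Apply this to $F_1$ one variable
  at a time.
\end{proof}

Lemma~\ref{lem:lower} applies to polynomial expressions of bounded
degree in the entries of $\Theta$. As denominator one takes a product
of powers of $\det(I+K^0_{WW}\Delta)$ and of the $1-z_f^2$. Its
coefficients are bounded because $\|K^0_{WW}\|\le1$.

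\subsection{A connected set transmits every wave}

Let $U$ be a connected set of vertices meeting at most $2w$ edges,
with no open edge inside it. Let $B$ consist of the edges that meet
$U$ and are not open. For a complex vector $q$ that does not depend on
the phases in $B$, put
\[
  c_q=(K^0q)|_W,\qquad |q|_U=\|c_q\|.
\]
Call $q$ \emph{inner} if $q=\delta_x$ with $x\in U$, and \emph{outer}
if it vanishes on $U$. We abbreviate $c_{\delta_x}$ to $c_x$. For
$x\in U$ of degree $d_x$ we have $c_x=(i/d_x)\delta_x$.

\begin{lemma}
  \label{lem:mixing}
  Let each of $q,q'$ be inner or outer. If both are outer, assume that
  no component of $G-U$ meets both supports. Then
  \begin{equation}
    \label{eq:mixing}
    q'^\top Kq\approx|q|_U\,|q'|_U\quad\text{over }B.
  \end{equation}
  The same holds if the phases inside $U$ are fixed and $B$ consists
  only of the edges leaving $U$, provided $|K^0_{xy}|\ge c$ for all
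  $x,y\in U$.
\end{lemma}

\begin{proof}
  If $q=q'=\delta_x$, then $K_{xx}$ has constant term $i/d_x$, and
  Lemmas~\ref{lem:upper} and~\ref{lem:lower} apply. Otherwise
  $q'^\top K^0q=0$, so $q'^\top Kq=-c_{q'}^\top\Theta c_q$. The upper
  bound follows from Lemma~\ref{lem:upper}.

  For the lower bound, let $x$ and $x'$ carry the largest entries of
  $c_q$ and $c_{q'}$. Join them by a simple path in $B$ whose interior
  vertices lie in $U$. We compute the coefficient of $\prod z_f$, the
  product over this path, using $\Theta=\Delta-\Delta K^0\Delta+\cdots$.
  To first order, $f$ contributes $2iz_f$ to two off-diagonal entries
  of $\Delta$. A contributing term must therefore cross each edge of
  the path exactly once. It starts at $x$, the only vertex of the path
  in the support of $c_q$. It must then follow the path in order,
  since $K^0$ decouples each vertex of $U$ from all others. So there is
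  exactly one term, and its modulus is at least $c|q|_U|q'|_U$. Apply
  Lemma~\ref{lem:lower}.

  In the second setting, use the constant term if both vectors are
  inner. Otherwise use the monomial with one factor $z_f$ for each
  outer vector, where $f$ joins $U$ to the largest entry of the
  corresponding $c_q$. Its coefficient is again a single term, which
  contains one entry of $K^0_{UU}$.
\end{proof}

\subsection{The eigenfunction and the Green matrix}

Under $\mu_e$ the phase of $e$ depends on all the other phases. The
next lemma lets us disregard this dependence.

\begin{lemma}
  \label{lem:root}
  Let $e=uv$ and $U=\{u,v\}$. The null vector $\psi$ of $\mu_e$ can be
  normalized so that
  \[
    q^\top\psi\approx q^\top K\delta_u
  \]
  for every outer $q$ that does not depend on the phases of the edges
  meeting $U$.
\end{lemma}

\begin{proof}
  Let $K'$ be the Green matrix of $G-e$, and put $g=K'_{UU}$ and
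  $\varphi=(K'q)|_U$. Let $p=-M_e\psi$, evaluated at the chosen root.
  Then $\psi=K'p$, so $p\ne0$, and we normalize $\|p\|=1$. We have
  $q^\top\psi=\varphi^\top p$. Lemma~\ref{lem:upper} gives
  $g\precsim1$ and $\varphi\precsim|q|_U$, hence
  $q^\top\psi\precsim|q|_U$.

  The entries of $p$ are the derivatives of the eigenfunction at the
  two ends of $e$, divided by $k$. Therefore
  $\psi_u^2+p_u^2=\psi_v^2+p_v^2$. In other words, $p$ is a zero of the
  quadratic form
  \[
    Q(y)=y_u^2+(gy)_u^2-y_v^2-(gy)_v^2 .
  \]
  Put $\varphi^\perp=(\varphi_v,-\varphi_u)$ and expand it in the basis
  $p,(p_v,-p_u)$. The second coefficient is $\varphi^\top p$, so
  \begin{equation}
    \label{eq:isotropic}
    |Q(\varphi^\perp)|\le3\|Q\|\,\|\varphi\|\,|\varphi^\top p|
    \precsim|q|_U\,|q^\top\psi| .
  \end{equation}

  Now expand in the variables $z_f$ of the edges $f\ne e$ meeting $U$.
  Write $a_u=1/(d_u-1)$ and $a_v=1/(d_v-1)$. Then
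  \[
    g=\operatorname{diag}(ia_u,ia_v)+O(z),\qquad
    \varphi_u=2a_u\sum_{f=uy,\ f\ne e}z_f\,c_q(y)+O(z^2),
  \]
  and similarly for $\varphi_v$. Hence
  \[
    Q(\varphi^\perp)=(1-a_u^2)\varphi_v^2-(1-a_v^2)\varphi_u^2+O(z^3).
  \]
  The degrees are at least three, so $a_u,a_v\le1/2$. Thus some $z_f^2$
  has a coefficient of modulus at least $c|q|_U^2$.
  Lemma~\ref{lem:lower} and \eqref{eq:isotropic} give
  $|q|_U\precsim q^\top\psi$. Finally, $|q|_U\approx q^\top K\delta_u$
  by Lemma~\ref{lem:mixing}.
\end{proof}

\section{Transmission through a corridor}
\label{sec:corridor}

Let $G$ be a thick tree. In this section, and in the statements about
$\xi_P$ in the next, the degree assumption is needed only in cells that
are not leaves of $T$.

Let $P_0,\dots,P_{L+1}$ be a path in $T$. Open the edges between $P_0$
and $P_1$, and those between $P_L$ and $P_{L+1}$. The component
containing $P_1,\dots,P_L$, together with its side branches, is a
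\emph{corridor of length $L$}. Let $I\subset P_1$ and $O\subset P_L$ be
the endpoints of the two sets of opened edges. In terms of the Green
matrix of the corridor, define
\[
  \tau=\max_{x\in I,\ y\in O}|K_{xy}|,\qquad
  \chi=\min\Big\{1,\max_{x,x'\in I,\ y,y'\in O}
  \Big|\frac{K_{xy}K_{x'y'}}{K_{xy'}K_{x'y}}-1\Big|\Big\}.
\]
The first measures the transmission, and the second measures its
distance from rank one. Lemma~\ref{lem:upper} gives $\tau\le1$. The
entries $K_{xy}$ are nonzero almost surely, as one sees from the Taylor
coefficient of a shortest path.

\begin{lemma}[Splitting]
  \label{lem:split}
  Let $1<j<L$, and let one and two primes refer to the corridors
  $P_1,\dots,P_{j-1}$ and $P_{j+1},\dots,P_L$. Then, over the edges
  meeting $P_j$,
  \[
    \tau\approx\tau'\tau'',\qquad\chi\precsim\chi'\chi''.
  \]
\end{lemma}

\begin{proof}
  Take $U=P_j$. For $x\in I$ and $y\in O$, the vectors $c_x$ and $c_y$
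  are a row and a column of the blocks $K_{IO}$ of the two shorter
  corridors. Lemma~\ref{lem:mixing} gives
  $K_{xy}\approx\|c_x\|\|c_y\|$, which proves the first claim. By the
  Cauchy--Binet formula,
  \[
    K_{xy}K_{x'y'}-K_{xy'}K_{x'y}
    =(c_x\wedge c_{x'})^\top(\wedge^2\Theta)(c_y\wedge c_{y'}).
  \]
  We have $\|c_x\wedge c_{x'}\|\le C\chi'\|c_x\|\|c_{x'}\|$, and
  likewise on the other side. Dividing by $K_{xy'}K_{x'y}$ proves the
  second claim.
\end{proof}

We next describe what happens when a connected set $U$ of bounded size
is nearly contracted to a point. Suppose that the phases on a spanning
tree of $U$ lie in $(0,\eta)$. The sum of the corresponding $M_f$ is
then, up to $O(\eta)$, a weighted Laplacian that is at least $c/\eta$
on $\one^\perp$. Let $H$ be this sum plus a symmetric matrix $Y$ with
$\|Y\|\le t$ and $|\one^\top Y\one|\ge1/t$. Block inversion gives, for
$\eta$ small in terms of $t$,
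\begin{equation}
  \label{eq:contract}
  H^{-1}=\frac{\one\one^\top}{\one^\top Y\one}+O_t(\eta),
  \qquad
  \sig H=|U|-1+\sgn(\one^\top Y\one)\ \text{ if $Y$ is real}.
\end{equation}

\begin{lemma}[Barriers]
  \label{lem:barrier}
  For each $\delta\in(0,1)$ there is $p=p(\delta,w)>0$ such that every
  corridor of length three satisfies
  $\PP(\tau\le\delta,\ \chi\le\delta)\ge p$.
\end{lemma}

\begin{proof}
  Fix a spanning tree of $U=P_1\cup P_2\cup P_3$. Eliminating the side
  branches gives
  \[
    K_{UU}=\Big(\sum_{f\in\text{tree}}M_f+Y-iD\Big)^{-1}.
  \]
  Here the diagonal matrix $D$ counts the open edges. The real matrix
  $Y$ collects the other edges of $U$ and the Schur complements of the
  side branches. It is independent of the tree phases, and extends
  holomorphically to the polydisc with $\Imag Y\le0$. By
  \eqref{eq:kolmogorov}, $\PP(\|Y\|>t)\le Ct^{-1/2}$.

  At the origin, $X=\one^\top Y\one$ equals $-im$, where $m$ is the
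  number of edges from $U$ to side branches plus twice the number of
  non-tree edges in $U$. If $m=0$, then $P_2$ is a tree with only two
  outgoing edges, which contradicts the degree assumption. So $m\ge1$.
  The function $(X+im)/(X-im)$ is bounded and holomorphic, unimodular
  on the torus, and zero at the origin. Its positive powers therefore
  have mean zero, so it is uniform on the circle. Thus $X$ is a Cauchy
  variable of scale $m$.

  For a suitable $t=t(\delta,w)$, the event
  $\{|X|>2/\delta,\ \|Y\|\le t\}$ consequently has probability at least
  $c\delta$. If also the tree phases lie in $(0,\eta)$ with
  $\eta=\eta(\delta,w)$ small, then \eqref{eq:contract} gives
  $\tau\le\delta$ and $\chi\le\delta$.
\end{proof}

\begin{proposition}
  \label{prop:decay}
  Every corridor of length $L$ satisfies $\tau\precsim e^{-\gamma L}$
  and $\chi\precsim e^{-\gamma L}$.
\end{proposition}

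\begin{proof}
  We treat $\tau$; the argument for $\chi$ is identical. Fix the
  exponent $s$ and the constant $C_0$ in Lemma~\ref{lem:split}. Let
  $a_L\le1$ be the supremum of $\EE\tau^s$ over all corridors of length
  $L$ and width $w$. Independence gives $a_{L+L'+1}\le C_0a_La_{L'}$.

  The subcorridors $P_{4j-1},P_{4j},P_{4j+1}$ with $j\ge1$ and $4j+2<L$
  are independent. Condition on their phases, and take the first one
  whose transmission is at most $\delta$, if there is one. Averaging
  over the edges meeting the two adjacent cells bounds the conditional
  mean of $\tau^s$ by $C_0^2\delta^s$. By Lemma~\ref{lem:barrier},
  \[
    a_L\le C_0^2\delta^s+(1-p)^{L/4-2}.
  \]
  Hence $a_L\to0$. Choose $L_0$ with $C_0a_{L_0}\le1/2$. Then
  $a_{L+L_0+1}\le a_L/2$ for all $L$.
\end{proof}

\section{The local surplus}
\label{sec:local}

\subsection{Definition and locality}

Fix a \emph{source} vertex $o$, and root $T$ at its cell. For a cell
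$P$, let $V_P$ be the union of $P$ and its descendants. Let $E_P$
consist of the edges inside $P$ and the edges from $P$ to its parent.
Let $D_P$ be the Schur complement onto $P$ of the principal submatrix
of $M$ on $V_P$. Define
\begin{equation}
  \label{eq:xi}
  \xi_P=\sig D_P-\sum_{f=xy\in E_P}\sgn(K_{xo}K_{yo}\sin\kappa_f),
  \qquad S_o=\sum_P\xi_P .
\end{equation}
The variables $\xi_P$ are bounded. They are odd under
$\kappa\mapsto-\kappa$, so they have mean zero. Haynsworth's inertia
formula \cite{Hay68} gives $\sum_P\sig D_P=\sig M$. Thus $S_o$ is the
right-hand side of \eqref{eq:formula} with $K\delta_o$ in place of
$\psi$.

We first show that the direction of $K\delta_o$ on a cell forgets what
happens near the source. Let $A$ be an ancestor of $P$ at distance
$r\ge3$, and let $xy\in E_P$. Consider the corridor strictly between
$A$ and the parent of $P$, with entrance $I$ and transmission $\tau$.
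Let $K^0$ be obtained by opening the edges meeting $A$. Fix $a\in I$
and put
\begin{equation}
  \label{eq:lambda}
  \lambda=K^0_{xa}/K^0_{ya},\qquad q=\delta_x-\lambda\delta_y .
\end{equation}
These depend only on the phases inside the component of $G-A$
containing $P$.

\begin{lemma}
  \label{lem:direction}
  We have $\lambda\approx1$,\ $(K^0\delta_x)|_I\approx\tau$ and
  $(K^0q)|_I\precsim e^{-\gamma r}\tau$. Consequently
  \begin{equation}
    \label{eq:direction}
    1-\lambda K_{yo}/K_{xo}\precsim e^{-\gamma r}.
  \end{equation}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:mixing} to $K^0$, with $U$ the union of $P$ and
  its parent. For $a'\in I$ it gives
  $K^0_{xa'}\approx K^0_{ya'}\approx\|c_{a'}\|$, where $c_{a'}$ is a row
  of the block $K_{IO}$ of the corridor. This proves the first two
  claims. As in Lemma~\ref{lem:split},
  \[
    K^0_{xa'}K^0_{ya}-K^0_{xa}K^0_{ya'}\precsim\chi\,\|c_a\|\|c_{a'}\|.
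  \]
  Dividing by $K^0_{ya}$ and using Proposition~\ref{prop:decay} proves
  the third claim. Finally, Lemma~\ref{lem:mixing} with $U=A$ gives
  $q^\top K\delta_o/K_{xo}\approx|q|_A/|\delta_x|_A$.
\end{proof}

We shall use \eqref{eq:direction} through the following observation.
If $\rho$ and $\rho'$ are real, and both $\lambda\rho$ and
$\lambda\rho'$ are within $1/2$ of $1$, then $\rho$ and $\rho'$ have
the same sign.

Next we consider changes in a side branch. Let $A'$ be a child of $A$.
Open the edges between them, and let $\Gamma$ be the resulting Green
matrix, restricted to the endpoints of these edges in $A'$.

\begin{lemma}
  \label{lem:branch}
  Let two random configurations differ only on edges inside $V_{A'}$.
  Assume that the other phases are uniform and independent of each
  other and of those inside. If $\Gamma-\widetilde\Gamma\precsim\delta$
  for a constant $\delta$, then
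  \[
    \widetilde K_{xo}/K_{xo}-1\precsim\delta
    \quad(x\in V_A\setminus V_{A'}),\qquad
    \PP(\sig D_A\ne\sig\widetilde D_A)\le C\delta^\alpha .
  \]
\end{lemma}

\begin{proof}
  Open the edges meeting $A$. The vectors $c_x$ and $c_o$ and the entry
  $K^0_{xo}$ are the same in both configurations, and $K^0_{WW}$
  changes only in the block $\Gamma$. By \eqref{eq:resolvent},
  \eqref{eq:difference} and Lemma~\ref{lem:mixing},
  \[
    \widetilde K_{xo}-K_{xo}\precsim\delta\|c_x\|\|c_o\|
    \approx\delta K_{xo}.
  \]
  The matrix $D_A^{-1}$ is a block of the inverse of the principal
  submatrix on $V_A$, so the same two identities give
  $D_A^{-1}-\widetilde D_A^{-1}\precsim\delta$. Also $D_A\precsim1$, by
  Lemma~\ref{lem:upper} for the submatrix on $V_A\setminus A$. The
  signatures agree whenever
  $\|D_A\|\,\|D_A^{-1}-\widetilde D_A^{-1}\|<1$. Markov's inequality
  completes the proof.
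\end{proof}

\begin{proposition}[Locality]
  \label{prop:local}
  Remove an edge of $T$, and let $T'$ be the component not containing
  $P$. Put $r=\dist(P,T')$. If any set of edges meeting the cells of
  $T'$ has its phases resampled, then $\xi_P$ changes with probability
  at most $Ce^{-\gamma r}$.
\end{proposition}

\begin{proof}
  We may assume that $r$ is large. If $T'$ contains the root, let $A$
  be its cell nearest to $P$. Otherwise let $A$ be the last common
  ancestor of $P$ and $T'$, which may be $P$ itself.

  Suppose that $\dist(A,P)\ge r/2$. The resampling changes neither
  $D_P$ nor the numbers $\lambda$ in \eqref{eq:lambda}. Apply
  \eqref{eq:direction} to both configurations.

  Otherwise $T'$ hangs below $A$ at distance greater than $r/2$. Let
  $A_1$ be $A$ or its parent, and let $\Gamma$ belong to the child of
  $A_1$ leading to $T'$. Apply \eqref{eq:resolvent} to the edges meeting
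  the parent of the top cell of $T'$. It shows that $\Gamma$ differs
  from the block $K_{II}$ of the intervening corridor by
  $K_{IO}\Theta K_{OI}\precsim\tau^2$. This corridor is not resampled,
  so $\Gamma-\widetilde\Gamma\precsim e^{-\gamma r}$.
  Lemma~\ref{lem:branch}, for the two choices of $A_1$, covers every
  endpoint of an edge in $E_P$. It also covers $D_P$, which can change
  only if $P=A$.
\end{proof}

Given two cells, cut $T$ halfway between them. By
Proposition~\ref{prop:local}, each local surplus is exponentially close
in $L^2$ to its conditional expectation given the phases on its own
side. These two conditional expectations are independent and centered.
Hence
\begin{equation}
  \label{eq:cov}
  |\EE\,\xi_P\xi_{P'}|\le Ce^{-\gamma\dist(P,P')},
\end{equation}
even if the two variables are defined using different sources.

\subsection{Comparison with the nodal surplus}

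Let $N$ be the number of cells, so that $N/2\le\beta\le wN$. For a
sufficiently small $\gamma_1=\gamma_1(w)>0$, put
\[
  \Xi=\max_P\sum_{P'}e^{-\gamma_1\dist(P,P')}.
\]

\begin{proposition}
  \label{prop:compare}
  For all sources $o,o'$, and under $\mu_e$ for $e=uv$,
  \[
    \|S_o\|_2^2\le CN\Xi,\qquad
    \|2\sigma-\beta-S_u\|_2\le C\Xi,\qquad
    \|S_o-S_{o'}\|_2^2\le C\,\Xi^2\diam G .
  \]
\end{proposition}

\begin{proof}
  The first bound follows from \eqref{eq:cov}.

  For the second, replacing $\kappa_e$ by a root changes $\sig M$ by at
  most four. Let $P$ be at distance $r\ge4$ from the root cell, and let
  $A$ be its ancestor adjacent to the root cell. The vector $q$ of
  \eqref{eq:lambda} satisfies the hypotheses of Lemma~\ref{lem:root},
  so
  \[
    1-\lambda\psi_y/\psi_x\approx1-\lambda K_{yu}/K_{xu}
    \precsim e^{-\gamma r}.
  \]
  The terms of $xy$ in \eqref{eq:formula} and \eqref{eq:xi} therefore
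  differ with probability at most $Ce^{-\gamma r}$. Sum the $L^2$ norms
  of the differences.

  For the third, let $\zeta_P$ be the difference of the two local
  surpluses. Let $r(P)$ be the distance from $P$ to the path joining
  the two root cells, and let $A$ be the nearest cell of that path. If
  $r(P)\ge3$, then $D_P$, $E_P$ and $\lambda$ are the same for both
  sources. So $\|\zeta_P\|_2\le Ce^{-\gamma r(P)}$ by
  \eqref{eq:direction}. Taking the geometric mean with \eqref{eq:cov},
  \[
    |\EE\,\zeta_P\zeta_{P'}|
    \le Ce^{-\gamma r(P)/2}e^{-\gamma\dist(P,P')/2}.
  \]
  Sum over $P'$ and then over $P$. The path has at most $1+\diam G$
  cells.
\end{proof}

\subsection{Normal approximation and the lower bound}

Assume \eqref{eq:growth} from now on, and allow $c$ and $C$ to depend
on $b_0$. Let $b(r)$ be the largest number of cells in a ball of radius
$r$ in $T$. Then $b(r)\le Ce^{(w+1)\gamma_0r}$. We choose
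$\gamma_0=\gamma_0(w)$ small enough for the series below to converge.

Let $\xi_P^r$ be the conditional expectation of $\xi_P$ given the
phases of the edges lying inside the ball of radius $r$ about $P$ in
$T$. The other phases can be resampled in at most $b(r+1)$
applications of Proposition~\ref{prop:local}, so
\begin{equation}
  \label{eq:truncate}
  \|\xi_P-\xi_P^r\|_4\le Ce^{-\gamma r}.
\end{equation}
The centered variables $\xi_P^{r+1}-\xi_P^r$ are independent for cells
more than $2r+2$ apart. For any set $\mathcal S$ of cells, therefore,
\begin{equation}
  \label{eq:approx}
  \Big\|\sum_{P\in\mathcal S}(\xi_P-\xi_P^r)\Big\|_2
  \le C\sqrt N\sum_{j\ge r}\sqrt{b(2j+2)}\,e^{-\gamma j}
  =o_{r\to\infty}(1)\sqrt N .
\end{equation}
For fixed $r$, the variables $\xi^r_P$ have a dependency graph of
bounded degree, so each cumulant of their sum is $O(N)$. After division
by $\sqrt N$, the cumulants of order at least three tend to zero. With
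\eqref{eq:approx}, this shows that
\begin{equation}
  \label{eq:clt}
  N^{-1/2}S_o\to N(0,v)\quad\text{along any sequence with }N\to\infty
  \text{ and }N^{-1}\Var S_o\to v .
\end{equation}

It remains to keep the variance from degenerating. Call a cell
\emph{good} if it contains two independent cycles and does not contain
the source.

\begin{lemma}
  \label{lem:good}
  Let $U$ be a good cell, and let $\kappa_U$ denote the phases inside
  it. For every set of cells $\mathcal S\ni U$,
  \[
    \Var\,\EE\Big[\sum_{P\in\mathcal S}\xi_P\Bigm|\kappa_U\Big]\ge c .
  \]
\end{lemma}

\begin{proof}
  Choose a spanning tree of $U$ and two further edges $f_1,f_2$ of $U$.
  We define two boxes of values of $\kappa_U$, with sides of order
  $\eta$. In both, the tree phases lie in $(0,\eta)$, and the non-tree
  phases other than those of $f_1,f_2$ are within $\eta$ of $\pi/2$.
  The pair
  \[
    \big(\tan(\kappa_{f_1}/2),\ \tan(\kappa_{f_2}/2)\big)
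  \]
  is within $\eta$ of $(1,1)$ in the first box and of $(3,-1)$ in the
  second. Let $\kappa$ and $\tilde\kappa$ be uniform on the two boxes,
  with common independent uniform phases elsewhere.

  Let $B$ be the set of edges leaving $U$, and open them. We have
  $\one^\top M_f\one=-2\tan(\kappa_f/2)$, and $1+1=3-1$. Hence
  \eqref{eq:contract} gives
  \begin{equation}
    \label{eq:same}
    K^0_{UU}=g\one\one^\top+O(\eta),\qquad
    \widetilde K^0_{UU}=g\one\one^\top+O(\eta),
  \end{equation}
  with the same number $g$, and $|g|\ge c$.

  For $x\in V_U$, we use \eqref{eq:resolvent}, \eqref{eq:difference},
  \eqref{eq:same} and the second part of Lemma~\ref{lem:mixing} to get
  $\widetilde K_{xo}/K_{xo}-1\precsim\eta$. The same identities and
  Lemma~\ref{lem:upper} give $\Gamma-\widetilde\Gamma\precsim\eta$ for
  every branch containing $U$. Lemma~\ref{lem:branch} then covers the
  vertices outside $V_U$ and the signatures at the proper ancestors of
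  $U$. Thus
  \begin{equation}
    \label{eq:near}
    \PP(\xi_P\ne\tilde\xi_P)\le C\eta^\alpha\qquad(P\ne U).
  \end{equation}

  Now consider $U$ itself. For $x,y\in U$ we have $c_x-c_y=O(\eta)$, so
  $K_{xo}/K_{yo}-1\precsim\eta$ in both configurations. With
  probability $1-o(1)$ as $\eta\to0$, the sign attached to each edge $f$
  inside $U$ is therefore $\sgn\sin\kappa_f$. This differs between the
  two boxes only for $f_2$. Next write $D_U$ in the form used in
  \eqref{eq:contract}. As in Lemma~\ref{lem:barrier}, $Y\precsim1$, and
  $\one^\top Y\one$ is a shifted Cauchy variable, the same in both
  configurations up to $O(\eta)$. So $\sig D_U=\sig\widetilde D_U$ with
  probability $1-o(1)$. Altogether,
  $\PP(\tilde\xi_U-\xi_U=2)=1-o(1)$.

  Finally, let $r=\dist(P,U)\ge1$. The pair of boxes has probability at
  least $c\eta^{2w}$, so Proposition~\ref{prop:local} also bounds the
  left-hand side of \eqref{eq:near} by $C\eta^{-2w}e^{-\gamma r}$. A
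  weighted geometric mean of the two bounds is
  $C\eta^{\alpha/2}e^{-\gamma'r}$, with $\gamma'=\gamma'(w)>0$. Its sum
  over $P$ is $O(\eta^{\alpha/2})$. For a small fixed $\eta$, the means
  of $\sum_{\mathcal S}\xi_P$ over the two boxes therefore differ by at
  least one. Each box has probability at least $c$, and the lemma
  follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
  By \eqref{eq:roots}, Proposition~\ref{prop:compare} and $\Xi\le N$,
  we have $\Var\sigma\le CN\Xi$. The degrees of $T$ are at most $w$, so
  \[
    \Xi\le\sum_r e^{-\gamma_1r}\min(w^r,N)\le CN^{1-\theta}.
  \]
  This proves \eqref{eq:power}.

  For the other statements we first enlarge the cells. Put $m=4(w+1)$.
  Repeatedly cut off a minimal rooted subtree of $T$ with at least $m$
  cells, and attach the final remainder to an adjacent group. This
  yields at most $N/m$ connected groups, each with at most $(w+1)m$
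  cells. At most $wN/m$ edges join different groups. The groups with
  Betti number at least two therefore have total Betti number at least
  \[
    \beta-(w+1)N/m\ge\beta/2 .
  \]
  Take the groups as new cells. The new width depends only on $w$, and
  for large $\beta$ there are at least $c\beta$ good cells.

  Under \eqref{eq:growth} we have $\Xi\le C$. The conditional
  expectations in Lemma~\ref{lem:good} are orthogonal projections of
  $S_o$ onto centered functions of disjoint sets of phases. Hence
  $c\beta\le\Var S_o\le C\beta$. For $e=uv$ put
  $v_e=\Var(S_u)/(4\beta)$. Now \eqref{eq:linear} and
  \eqref{eq:mixture} follow from \eqref{eq:roots}, \eqref{eq:clt} and
  the second bound of Proposition~\ref{prop:compare}. The third bound
  gives \eqref{eq:spread}.
\end{proof}

\section{Application: cyclic covers}
\label{sec:periodic}

On a ring, the wave from the source reaches each cell from two sides.
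We show that one of the two waves dominates everywhere except in a
short window, and that this window is nearly opposite the source.
Constants in this section depend on $\widetilde G$ and the action.

\subsection{Cells}

Fix a vertex $a$ of $\widetilde G$ and a large integer $m$. Take
centers $a+t_j$, $j\in\Z$, with $m\le t_{j+1}-t_j<2m$. Assign each
vertex to its nearest center, breaking ties toward the smaller index.
A geodesic from a vertex to its center stays in the cell, so the cells
are connected. Each contains a ball about its center whose radius
tends to infinity with $m$. In particular, it contains two independent
cycles and a translate of every edge.

By periodicity, a ball of fixed radius about $a+t_j$ separates the
earlier centers from the later ones. For large $m$ it follows that only
consecutive cells are adjacent, and that each cell is determined by its
own center and the two neighboring centers.

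Apply this with the centers $a+jm+n\Z$ for $0\le j\le N+1$, where
$N=\lfloor n/m\rfloor-2$. In $G_n$, merge the cells numbered $0$ and
$N+1$. We obtain a cycle of bounded cells $P_0,P_1,\dots,P_N$, in which
$P_1,\dots,P_N$ are consecutive translates of one cell. The law of
$\sigma$ under $\mu_e$ is invariant under automorphisms, so we may
assume that $e=uv$ lies inside $P_0$.

Let $G'$ be the subgraph induced on $P_1\cup\dots\cup P_N$. Its cell
graph is a path. Let $I\subset P_1$ and $O\subset P_N$ be the sets of
neighbors of $P_0$. Let $\xi_j^+$ and $\xi_j^-$ be the local surpluses
of $P_j$ in $G'$, for fixed sources in $I$ and $O$ respectively. Put
\[
  Z(J)=\sum_{j\le J}\xi_j^++\sum_{j>J}\xi_j^- .
\]

\subsection{Where the two waves meet}

\begin{proposition}
  \label{prop:ring}
  There is a random index $J$, with $J/N\to1/2$ in probability, such
  that under $\mu_e$
  \[
    \PP\big(|2\sigma-\beta-Z(J)|>C\log N\big)\le N^{-2}.
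  \]
\end{proposition}

\begin{proof}
  For $5\le j\le N-5$, let $\tau_j^+$ and $\tau_j^-$ be the
  transmissions of the corridors $P_1,\dots,P_{j-2}$ and
  $P_{j+1},\dots,P_N$. Put $h_j=\log(\tau_j^+/\tau_j^-)$.

  \emph{Step 1: the larger wave determines the signs.}
  Let $xy$ be an edge inside $P_{j-1}\cup P_j$. Let $K^0$ be obtained by
  opening the edges meeting $P_0$, and define $\lambda$ and $q$ by
  \eqref{eq:lambda}. The proof of Lemma~\ref{lem:direction} shows that
  $K^0\delta_x$ and $K^0\delta_y$ are $\approx\tau_j^+$ on $I$ and
  $\approx\tau_j^-$ on $O$. It also gives $\lambda\approx1$ and
  $(K^0q)|_I\precsim e^{-\gamma j}\tau_j^+$. Therefore
  \[
    |q|_{P_0}\precsim(e^{-\gamma j}+e^{-h_j})\,\tau_j^+,\qquad
    \tau_j^+\precsim|\delta_x|_{P_0}.
  \]
  Lemma~\ref{lem:root}, followed by Lemma~\ref{lem:mixing} with
  $U=P_0$, yields
  \begin{equation}
    \label{eq:ring1}
    1-\lambda\psi_y/\psi_x\precsim e^{-\gamma j}+e^{-h_j}.
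  \end{equation}

  Let $K'$ be the Green matrix of $G'$, and let $o\in I$ be its source.
  The matrices inverted by $K'$ and $K^0$ differ on $G'$ by bounded
  diagonal terms on $I\cup O$. Hence $K'\delta_o=K^0p$, where $p$ is
  supported on $I\cup O$ and $p\precsim1$ by Lemma~\ref{lem:upper}. So
  $q^\top K'\delta_o\precsim|q|_{P_0}$. By Lemma~\ref{lem:mixing} with
  $U=P_1$ and Lemma~\ref{lem:direction}, both $K'_{xo}$ and $\tau_j^+$
  are comparable to the transmission of $P_2,\dots,P_{j-2}$. Thus
  \begin{equation}
    \label{eq:ring2}
    1-\lambda K'_{yo}/K'_{xo}\precsim e^{-\gamma j}+e^{-h_j}.
  \end{equation}
  The same argument from the other end compares $\psi$ with the source
  in $O$, with error $e^{-\gamma(N-j)}+e^{h_j}$.

  \emph{Step 2: there is one crossing.}
  Lemma~\ref{lem:split} and Proposition~\ref{prop:decay} give
  $e^{h_{j'}-h_j}\precsim e^{-\gamma(j'-j)}$ for $j'\ge j+2$. We now
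  have $O(N^2)$ relations of the form $X\precsim Y$. By Markov's
  inequality, outside an event of probability $N^{-2}$ all of them hold
  as $|X|\le N^C|Y|$. In particular,
  \begin{equation}
    \label{eq:monotone}
    h_{j'}\le h_j-\gamma(j'-j)+C\log N\qquad(j'\ge j+2).
  \end{equation}
  Let $J$ be the first index with $h_J\le0$, or $N-5$ if there is none.
  Discard $C'\log N$ cells around $J$ and at each end, with $C'$ large.
  By \eqref{eq:ring1}--\eqref{eq:monotone}, every remaining edge term of
  \eqref{eq:formula} equals the corresponding term of $Z(J)$.

  It remains to compare signatures. Let $M'$ be the matrix of $G'$, with
  principal submatrices $M'_{\le J}$ and $M'_{>J}$. The signature terms
  in $Z(J)$ add up to
  \[
    (\sig M'-\sig M'_{>J})+(\sig M'-\sig M'_{\le J})=\sig M+O(1),
  \]
  since only perturbations of bounded rank are involved. This proves
  the stated bound.

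  \emph{Step 3: the crossing is in the middle.}
  Let $\tau(L)$ be the transmission of $L$ consecutive periodic cells.
  For fixed $L$ it is a maximum of moduli of nonzero rational
  functions, so $\log\tau(L)$ is integrable. Split a long corridor into
  pieces of length $k$ separated by single cells. By
  Lemma~\ref{lem:split}, $\log\tau(L)$ differs from a sum of
  $\lfloor L/(k+1)\rfloor$ independent copies of $\log\tau(k)$ by at
  most $CL/k+O_k(1)$ in $L^1$. Let $L\to\infty$ and then $k\to\infty$.
  It follows that $L^{-1}\log\tau(L)$ converges in probability to a
  constant $-\gamma_*$, and $\gamma_*>0$ by
  Proposition~\ref{prop:decay}.

  Green matrices are symmetric, so the transmission of a corridor is
  the same in both directions. Hence
  $N^{-1}h_{\lfloor tN\rfloor}\to\gamma_*(1-2t)$ for $0<t<1$. With
  \eqref{eq:monotone}, this gives $J/N\to1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
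  We first replace $J$ by $N/2$. Write $\xi_j^\pm$ as the telescoping
  sum of its approximations in \eqref{eq:truncate}. At level $r$, the
  terms in each residue class of $j$ modulo $2r+3$ are independent and
  centered, with $L^4$ norm at most $Ce^{-\gamma r}$. Apply Doob's
  inequality to each class, and sum over classes and levels. This gives
  \[
    \Big\|\max_{|k-N/2|\le L}|Z(k)-Z(N/2)|\Big\|_4\le C\sqrt L
    \qquad(L\ge1).
  \]
  For every $\varepsilon>0$ and large $N$, therefore,
  \[
    \|Z(J)-Z(N/2)\|_2\le C\sqrt{\varepsilon N}
    +C\sqrt N\;\PP(|J-N/2|>\varepsilon N)^{1/4}.
  \]
  All variables involved are $O(N)$, so Proposition~\ref{prop:ring}
  yields
  \begin{equation}
    \label{eq:final}
    \|2\sigma-\beta-Z(N/2)\|_2=o(\sqrt N)\quad\text{under }\mu_e .
  \end{equation}

  By \eqref{eq:cov}, $\Var Z(N/2)\le CN$. For $1<j\le N/4$,
  Lemma~\ref{lem:good} applies to the cell $P_j$ and the first sum in
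  $Z(N/2)$. The conditional expectation of the second sum given the
  phases in $P_j$ is exponentially small, by
  Proposition~\ref{prop:local}. Hence $\Var Z(N/2)\ge cN$. Apply
  \eqref{eq:approx} to both sums. The cumulant argument for
  \eqref{eq:clt} then shows that $Z(N/2)$ is asymptotically normal.

  The variable $Z(N/2)$ depends neither on the edge $e$ inside $P_0$ nor
  on the lengths, and $\beta$ is of order $N$. The theorem now follows
  from \eqref{eq:roots} and \eqref{eq:final}.
\end{proof}

\end{document}
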